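\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[text={16.1cm,24cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tl}{\mathbf{t}}

\begin{document}
\title{Regularity of hamiltonian disks:\\ a short proof by sliding tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quadriculated disk $\D$ is \emph{regular} if domino tilings of $\D\times[0,N]$ with equal twist always become flip connected when enough vertical floors are added.
De Marreiros proved that a hamiltonian disk is regular if it has no bottlenecks, or only narrow and small ones.
We give a short proof of both results.
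Tilings are read as motions of tokens on $\D$, and two identities, each obtained by moving two tokens, show that the even domino group is cyclic.
The regularity of no particular disk is assumed, and the argument allows any bottlenecks that are not in the middle of $\D$.
\end{abstract}
{\renewcommand{\thefootnote}{}\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 05B45; Secondary 52C22, 05C70.}}

\section{Introduction}

A \emph{quadriculated disk} $\D\subset\mathbb{R}^2$ is a union of unit lattice squares that is homeomorphic to a closed disk.
A \emph{domino} consists of two unit squares with a common edge or, in space, of two unit cubes with a common face.
A \emph{flip} changes a domino tiling by giving a quarter turn to two dominoes that fill a $2\times2$ square or a $2\times2\times1$ box.
By a theorem of Thurston~\cite{Thu90}, flips connect all tilings of a disk.
This fails for the \emph{cylinders} $\R_N=\D\times[0,N]$, whose tilings carry an integer flip invariant, the \emph{twist} of Milet and Saldanha~\cite{MS18}.
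See~\cite{KS25} for a survey.

Saldanha~\cite{Sal22} asked when the twist is the only obstruction that survives the addition of extra floors.
Call a domino \emph{vertical} if it is parallel to the $z$-axis, and \emph{horizontal} otherwise.
For tilings of cylinders over $\D$, write $\tl_1\sim\tl_2$ if they can be joined by flips after suitable even numbers of floors, filled with vertical dominoes, are placed on top of each.
Under stacking, the classes of tilings of even height form the \emph{even domino group} $G_\D^+$.
A disk is \emph{balanced} if the checkerboard coloring gives it as many black as white squares, and \emph{nontrivial} if some square has at least three neighbors.
A balanced nontrivial disk is \emph{regular} if $\tl_1\sim\tl_2$ whenever $\tl_1$ and $\tl_2$ tile the same $\R_N$ and have the same twist.
Balanced rectangles with both sides at least three are regular, while those of width two are not~\cite{Sal22}.

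The words \emph{connected} and \emph{hamiltonian} will refer to the graph $\mathcal{G}(\D)$, whose vertices are the squares of $\D$ and whose edges are its dominoes.
We write $|A|$ for the number of squares in $A$.
A nontrivial hamiltonian disk is balanced and has at least six squares.
A domino $d\subset\D$ is a \emph{bottleneck} if $\D\smallsetminus d$ is disconnected.
De Marreiros showed that bottlenecks often destroy regularity~\cite{Mar23}, and proved the following two theorems in the other direction~\cite{Mar24}.

\begin{theorem}\label{thm:free}
Every nontrivial hamiltonian quadriculated disk without bottlenecks is regular.
\end{theorem}

\begin{theorem}\label{thm:small}
Let $\D=\D_0\cup\D_1\cup\dots\cup\D_r$ be a hamiltonian disk, where $\D_0$ is a nontrivial hamiltonian disk without bottlenecks and $\D_1,\dots,\D_r$ are pairwise disjoint disks.
If each $\D_i$, $i\geq1$, meets $\D_0$ in a segment of length two and satisfies $|\D_i|<|\D_0|-2$, then $\D$ is regular.
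\end{theorem}

Here $\D_1,\dots,\D_r$ may touch at corners but share no edges, so that, as in~\cite{Mar24}, each of them is cut off by a bottleneck.
We obtain both theorems from one stronger statement.
A \emph{lobe} of $\D$ is a connected component of $\D\smallsetminus d$ for some bottleneck $d$.

\begin{theorem}\label{thm:main}
Let $\D$ be a nontrivial hamiltonian quadriculated disk with $2n$ squares.
If at most one lobe of $\D$ has size $n-1$ or $n-2$, then $\D$ is regular.
\end{theorem}

The irregular rectangle $[0,2]\times[0,n]$, $n\geq3$, has exactly two such lobes.

As in the earlier work, we prove that $G_\D^+$ is cyclic.
Indexing generators by a domino and a flux along a hamiltonian path is due to Saldanha~\cite[Section~8]{Sal22}.
From de Marreiros~\cite[Sections~3 and~4]{Mar24} we take several ideas: on a cycle a single flux suffices, flux zero is trivial by Thurston's theorem, dominoes inside and outside the cycle should be distinguished, nested dominoes can be compared, and a crossing domino lowers the flux.
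Reading dimers as particle trajectories is classical in the plane.
Our token walks are paths in Abrams's discrete configuration space~\cite{Abr00}.
Packing tokens along a path is the simplest case of a construction of Farley and Sabalka~\cite{FS05}, which is applied to grids in~\cite{AGK25}.
We prove everything that we need, except for Thurston's theorem and the basic properties of the twist (Facts~\ref{fact:thurston} and~\ref{fact:twist}).

There are three simplifications.
First, tokens replace the calculus of plugs, corks and floors, and turn relations between tilings into one-line identities.
Second, the identity for crossing dominoes already shows that fluxes $1$ and $-1$ give inverse elements.
In~\cite[Lemma~4.5]{Mar24} this step uses a case analysis at a corner, explicit tilings, and the regularity of the $3\times4$ rectangle, which is established by computation in~\cite{Sal22}.
Third, all dominoes inside the cycle are compared with a single central one.
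This removes both the inductive construction of chains of dominoes~\cite[Lemma~3.2]{Mar24} and the separate argument for disks with bottlenecks.

Section~\ref{sec:definitions} translates tilings into walks of tokens.
Section~\ref{sec:hamiltonian} derives generators of $G_\D^+$ from a hamiltonian cycle.
Section~\ref{sec:regularity} contains the two identities and the proofs of the theorems.

\section{Definitions}\label{sec:definitions}

In this section we state the two results that we quote, and then describe tilings in terms of tokens.
Fix a nontrivial balanced disk $\D$ with $2n$ squares.

\begin{fact}[\cite{Thu90}; see also~\cite{STCR95}]\label{fact:thurston}
Any two planar domino tilings of $\D$ are connected by flips.
\end{fact}

\begin{fact}[\cite{Sal22}; surjectivity is Lemma~6.2 there]\label{fact:twist}
The twist is a surjective homomorphism $G_\D^+\to\mathbb{Z}$, and $\D$ is regular if and only if it is an isomorphism.
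\end{fact}

In particular, $\D$ is regular as soon as $G_\D^+$ is cyclic.

A \emph{configuration} is a placement of $n$ identical tokens on distinct squares of $\D$.
Let $B$ be the configuration that occupies the black squares.
In a given configuration, a \emph{slide} $u\to v$ moves the token on $u$ to an adjacent empty square $v$.
A \emph{walk} is a sequence of successive slides, written from left to right, and $w^{-1}$ denotes the walk $w$ run backwards.
A \emph{loop} is a walk from $B$ to $B$.
Two walks are \emph{equivalent} if they are related by a sequence of the following operations on consecutive slides, and their inverses.
\begin{itemize}
\item[(R1)] Delete $u\to v,\ v\to u$.
\item[(R2)] Exchange two slides along disjoint dominoes.
\item[(R3)] If $v_1,v_2,v_3,v_4$ go around a $2\times2$ square, replace $v_1\to v_2,\ v_3\to v_4$ by $v_1\to v_4,\ v_3\to v_2$.
\end{itemize}

\begin{lemma}\label{lem:tokens}
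There is a map $w\mapsto\tl(w)$ from the set of loops onto $G_\D^+$ that satisfies $\tl(ww')=\tl(w)\tl(w')$ and takes the same value on equivalent loops.
\end{lemma}

\begin{proof}
Let $N$ be even and number the floors of $\R_N$ from $1$ to $N$.
A family of disjoint horizontal dominoes can be completed to a tiling by vertical dominoes exactly when all the gaps that it leaves in the columns have even length, and the completion is then unique.
Equivalently, the floors that the family occupies in each column are, from the bottom up, odd, even, \dots, odd, even.
Read a horizontal domino as a slide from black to white if its floor is odd, and from white to black if its floor is even.
The condition now says that each black square sees departure, arrival, \dots, departure, arrival, and each white square sees arrival, departure, \dots, arrival, departure.
In other words, the family, read floor by floor, is a loop.

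Conversely, a \emph{schedule} for a loop $w=\sigma_1\cdots\sigma_\ell$ assigns a floor $z_i\geq1$ to each slide $\sigma_i$, so that $z_i$ is odd exactly when $\sigma_i$ leaves a black square, and $z_i<z_j$ whenever $i<j$ and $\sigma_i,\sigma_j$ share a square.
Every loop has a schedule.
By the previous paragraph, a schedule defines a tiling of $\R_N$ for all large even $N$, hence an element of $G_\D^+$, and every element arises in this way.

Suppose that lowering one $z_i$ by two gives another schedule.
Then the domino of $\sigma_i$ rests on two vertical dominoes, and two flips in this upright $2\times3$ rectangle carry out the lowering.
Lower $z_1$ as far as possible, then $z_2$, and so on.
The resulting schedule depends only on $w$.
Thus all schedules of $w$ define the same element $\tl(w)$, and stacking schedules gives $\tl(ww')=\tl(w)\tl(w')$.

For (R1), schedule the two slides on consecutive floors: a flip replaces them by vertical dominoes.
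For (R2), the two loops have the same schedules.
For (R3), schedule the two slides on the same floor: the replacement is a flip.
\end{proof}

\section{Hamiltonian disks}\label{sec:hamiltonian}

From now on, $\D$ has a hamiltonian cycle $\gamma=(s_1,\dots,s_{2n})$.
We record two consequences of planarity and then construct generators of $G_\D^+$.

The \emph{arc} $(u,v)$ is the set of squares passed strictly between $u$ and $v$ when following $\gamma$ from $u$ to $v$.
A domino $uv$ has two arcs, $(u,v)$ and $(v,u)$, both of even size because colors alternate along $\gamma$.
Its \emph{depth} is half the size of the shorter one.
A \emph{chord} is a domino that is not an edge of $\gamma$, that is, a domino of positive depth.
Two chords \emph{cross} if one has a square in each arc of the other.
Thus the bottlenecks are exactly the chords crossed by no other chord, and the lobes are their arcs.
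Whenever $v_1,v_2,v_3,v_4$ appear in this cyclic order on $\gamma$, we write
\[
A_1=(v_1,v_2),\qquad A_2=(v_2,v_3),\qquad A_3=(v_3,v_4),\qquad A_4=(v_4,v_1).
\]

Draw $\mathcal{G}(\D)$ with straight edges between the centers of the squares.
Then $\gamma$ is a simple closed curve, and a chord is \emph{inner} or \emph{outer} according to the side of $\gamma$ on which it lies.
A \emph{face} is a $4$-cycle of $\mathcal{G}(\D)$, that is, a $2\times2$ square in $\D$.
Since $\D$ is simply connected, the region enclosed by $\gamma$ lies in $\D$, so the inner chords cut it into faces, which we call \emph{inner faces}.
Up to homeomorphism, this is a convex $2n$-gon cut into quadrilaterals by noncrossing diagonals.
As $2n\geq6$, there is at least one inner chord.

\begin{lemma}\label{lem:planar}
\textup{(a)} Every outer chord crosses an inner chord.

\textup{(b)} If $v_1,v_2,v_3,v_4$ are in cyclic order and $v_1v_3$, $v_2v_4$ are chords, then $A_1\cup A_3$ and $A_2\cup A_4$ are both nonempty.
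\end{lemma}

\begin{proof}
(a) Suppose that a chord $uv$ crosses no inner chord.
In the convex picture, the segment from $u$ to $v$ then stays in one quadrilateral, so $u$ and $v$ belong to an inner face.
Being adjacent, they form a side of this face, and $uv$ is inner.

(b) Otherwise the two chords and two edges of $\gamma$ form a face.
The interior of this face misses $\gamma$, so the two chords lie on the same side of $\gamma$.
But disjoint paths on the same side of a simple closed curve cannot have alternating endpoints on it.
\end{proof}

For a configuration $X$, let $\lambda_X$ be the walk along the path $(s_1,\dots,s_{2n})$ that takes the first token down to $s_1$, then the second token down to $s_2$, and so on.
For a walk $w$ from $X$ to $Y$, define its \emph{class} by
\[
[w]=\tl\bigl(\lambda_B\,\lambda_X^{-1}\,w\,\lambda_Y\,\lambda_B^{-1}\bigr)\in G_\D^+.
\]
By Lemma~\ref{lem:tokens}, equivalent walks have the same class, $[ww']=[w][w']$, and $[w]=\tl(w)$ if $w$ is a loop.
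Hence the classes of single slides generate $G_\D^+$.

The \emph{charge} of a set $A$ of squares is the number of tokens in $A$ minus $|A|/2$, so $\D$ has charge zero.
The \emph{flux} of a slide $u\to v$ is the charge $k$ of the arc $(u,v)$.
The other arc has charge $-k$.
The possible fluxes are therefore the integers whose absolute value is at most the depth of $uv$.

\begin{lemma}\label{lem:generators}
The class of a slide $u\to v$ of flux $k$ depends only on $u$, $v$ and $k$.
Denoting it by $g_{uv}(k)$, we have $g_{uv}(0)=1$ and $g_{vu}(-k)=g_{uv}(k)^{-1}$.
\end{lemma}

\begin{proof}
Reversing a slide negates its flux and, by (R1), inverts its class.
Call a domino \emph{null} if all slides along it have class $1$.
By (R2):
\begin{itemize}
\item[$(*)$] the class of a slide $u\to v$ does not change if the other tokens are first rearranged along null dominoes disjoint from $uv$.
\end{itemize}

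Let $\sigma$ be a slide $s_{i+1}\to s_i$, with $1\leq i<2n$, from $X$ to $Y$.
The tokens that precede $s_i$ are packed within $s_1,\dots,s_{i-1}$, so $\sigma\lambda_Y$ is equivalent to $\lambda_X$ by (R2).
Hence $[\sigma]=1$, and $s_is_{i+1}$ is null.

Given a planar tiling $T$ of $\D$, let $w_T$ be a walk that starts at $B$ and slides each token once, along its domino in $T$.
By (R2), (R3) and Fact~\ref{fact:thurston}, all these walks are equivalent.
The tiling $\{s_1s_2,s_3s_4,\dots\}$ consists of null dominoes, so $[w_T]=1$ for every $T$.
Taking $T=\{s_2s_3,\dots,s_{2n}s_1\}$, we find a slide along $s_{2n}s_1$ of class $1$.
The other tokens can be rearranged at will along $(s_2,\dots,s_{2n-1})$, so $s_{2n}s_1$ is null by $(*)$.

Thus all edges of $\gamma$ are null.
By $(*)$, the class of a slide $u\to v$ depends only on the number of tokens in each arc, that is, on the flux.
Finally, given a chord $uv$, let $T$ consist of $uv$ and the edges of $\gamma$ that tile its two arcs.
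The slide of $w_T$ along $uv$ has flux zero, and its class is $[w_T]=1$.
\end{proof}

\section{Regularity of disks}\label{sec:regularity}

In this section we reduce the generators $g_{uv}(k)$ to a single one, by applying (R2) and (R3) in the two situations of Figure~\ref{fig:relations}.
Let $H_k$ be the subgroup of $G_\D^+$ generated by all $g_{uv}(j)$ with $|j|\leq k$.
Call a chord $uv$ \emph{reducible} if
\[
g_{uv}(-1)=g_{uv}(1)^{-1}
\qquad\text{and}\qquad
g_{uv}(\pm k)\in H_{k-1}\ \text{ for }2\leq k\leq\operatorname{depth}(uv).
\]
By Lemma~\ref{lem:generators}, this does not depend on the order of $u$ and $v$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \s in {0,6}{
\begin{scope}[xshift=\s cm]
\draw (0,0) circle (1.3);
\foreach \a/\i in {225/1,135/2,45/3,315/4}{
\filldraw[fill=white] (\a:1.3) circle (0.1);
\node at (\a:1.7) {$v_{\i}$};}
\foreach \a/\i in {180/1,90/2,0/3,270/4}{\node at (\a:1.65) {$A_{\i}$};}
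\end{scope}}
\fill (225:1.3) circle (0.1);
\fill (135:1.3) circle (0.1);
\draw[->,thick,shorten >=4pt] (225:1.3)--(45:1.3);
\draw[->,thick,shorten >=4pt] (135:1.3)--(315:1.3);
\begin{scope}[xshift=6cm]
\fill (225:1.3) circle (0.1);
\fill (45:1.3) circle (0.1);
\draw[->,thick,shorten >=4pt] (225:1.3)--(135:1.3);
\draw[->,thick,shorten >=4pt] (45:1.3)--(315:1.3);
\draw[->,thick,dashed,shorten >=4pt] (225:1.3)--(315:1.3);
\draw[->,thick,dashed,shorten >=4pt] (45:1.3)--(135:1.3);
\end{scope}
\end{tikzpicture}
\caption{Two crossing chords and an inner face, drawn schematically. The circle is $\gamma$ and the filled dots are tokens.}
\label{fig:relations}
\end{figure}

\begin{lemma}\label{lem:cross}
If two chords cross, then both are reducible, and their generators of flux $\pm1$ generate the same subgroup.
\end{lemma}

\begin{proof}
Let the chords be $v_1v_3$ and $v_2v_4$, with $v_1,v_2,v_3,v_4$ in cyclic order, and write $g=g_{v_1v_3}$ and $h=g_{v_2v_4}$.
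The sizes of $A_1,\dots,A_4$ alternate in parity, since the arcs of both chords have even size.
Put tokens on $v_1$ and $v_2$, leave $v_3$ and $v_4$ empty, and give $A_i$ charge $q_i$.
Any numbers $q_i\in\frac12|A_i|+\mathbb{Z}$ with $|q_i|\leq\frac12|A_i|$ and sum zero can be realized.
Set $x=q_1+q_2$ and $y=q_2+q_3$, both in $\frac12+\mathbb{Z}$.
Performing $v_1\to v_3$ and $v_2\to v_4$ in the two possible orders gives
\begin{equation}\label{eq:cross}
g\bigl(x+\tfrac12\bigr)\,h\bigl(y+\tfrac12\bigr)=h\bigl(y-\tfrac12\bigr)\,g\bigl(x-\tfrac12\bigr).
\end{equation}

Let $2\leq k\leq\operatorname{depth}(v_1v_3)$ and $x=k-\frac12$.
Both $|A_1|+|A_2|$ and $|A_3|+|A_4|$ are at least $2x$.
Hence we can choose $q_1,q_2\geq0$ with sum $x$ and $q_3,q_4\leq0$ with sum $-x$.
Since $x\geq\frac12+1$, we can also make $q_i\neq0$ whenever $A_i$ is nonempty.
By Lemma~\ref{lem:planar}(b), the integers
\[
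x-y=q_1-q_3\qquad\text{and}\qquad x+y=q_2-q_4
\]
are then positive.
So $|y|\leq x-1$, and every factor of~\eqref{eq:cross} other than $g(k)$ lies in $H_{k-1}$.
Thus $g(k)\in H_{k-1}$.
Negating all the $q_i$ gives $g(-k)\in H_{k-1}$.
By symmetry, the same holds for $h$.

It remains to consider flux $\pm1$.
By Lemma~\ref{lem:planar}(b), one of the two $A_i$ of even size is nonempty, and after rotating the labels we may assume that it is $A_1$.
The choices
\[
(q_1,q_2,q_3,q_4)=\bigl(0,\tfrac12,0,-\tfrac12\bigr),\quad\bigl(0,-\tfrac12,0,\tfrac12\bigr),\quad\bigl(1,-\tfrac12,0,-\tfrac12\bigr)
\]
turn~\eqref{eq:cross} into $g(1)h(1)=1$, $\ 1=h(-1)g(-1)$ and $g(1)=h(-1)$, respectively.
Therefore $g(1)=h(-1)=g(-1)^{-1}=h(1)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:face}
Let $v_1,v_2,v_3,v_4$ be the squares of an inner face, in their cyclic order on $\gamma$.
If $k_1,k_2,k_3$ are integers with $|k_i|\leq\frac12|A_i|$ and $|k_1+k_2+k_3|\leq\frac12|A_4|$, then
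\begin{equation}\label{eq:face}
g_{v_1v_4}(k_1+k_2+k_3)=g_{v_1v_2}(k_1)\,g_{v_3v_4}(k_3)\,g_{v_2v_3}(k_2).
\end{equation}
\end{lemma}

\begin{proof}
The convex picture shows that $v_1,v_2,v_3,v_4$ go around the face, so each $|A_i|$ is even.
Let $k=k_1+k_2+k_3$.
Put tokens on $v_1$ and $v_3$, leave $v_2$ and $v_4$ empty, and give the four arcs the charges $k_1,k_2,k_3,-k$.
Then (R3) reads $g_{v_1v_2}(k_1)\,g_{v_3v_4}(k_3)=g_{v_1v_4}(k)\,g_{v_2v_3}(k_2)^{-1}$.
\end{proof}

\begin{corollary}\label{cor:nested}
Any two inner chords can be written as $uv$ and $u'v'$ in such a way that $g_{uv}(k)=g_{u'v'}(k)$ whenever both sides are defined.
\end{corollary}

\begin{proof}
Inner chords do not cross, so we can name their squares so that $(u,v)\subseteq(u',v')$.
We use induction on the size of $(u',v')$.
If the chords are distinct, consider the inner face with $v_1=u'$, $v_4=v'$ and $v_2,v_3\in(u',v')$.
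The chord $uv$ does not enter this face, so $(u,v)\subseteq A_i$ for some $i\leq3$.
Taking $k_i=k$ and the other two fluxes zero in~\eqref{eq:face} gives $g_{u'v'}(k)=g_{v_iv_{i+1}}(k)$.
By induction, this equals $g_{uv}(k)$.
\end{proof}

The hypothesis on lobes is used only in the next lemma.
For a disk without bottlenecks, the lemma is immediate from Lemma~\ref{lem:cross}.

\begin{lemma}\label{lem:central}
Let $m$ be the largest depth of an inner chord.
If at most one lobe has size $n-1$ or $n-2$, then some inner chord of depth $m$ is reducible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cross}, we may assume that all inner chords of depth $m$ are bottlenecks.
Let $v_1v_4$ be one of them, with $A_4=(v_4,v_1)$ of size $2m$, and let $v_1,v_2,v_3,v_4$ be the inner face with $v_2,v_3\in(v_1,v_4)$.
The two lobes of $v_1v_4$ do not both have size $n-1$, so $(v_1,v_4)$ is strictly longer than $A_4$.
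As both sizes are even, $|A_1|+|A_2|+|A_3|\geq2m$.

Suppose that only one of $A_1,A_2,A_3$ is nonempty, say $A_i$.
Then $v_iv_{i+1}$ is an inner chord whose arcs have sizes $|A_i|\geq2m$ and $2m+2$.
The maximality of $m$ forces $|A_i|=2m$.
So this chord has depth $m$ and is a bottleneck, and $A_i$ and $A_4$ are two lobes of size $n-2$, a contradiction.

Hence $A_i$ and $A_j$ are nonempty for some $i<j\leq3$.
Every $k$ with $2\leq k\leq m$ is then a sum $k_1+k_2+k_3$ of integers $0\leq k_l\leq\frac12|A_l|$ with $k_i,k_j>0$.
All three terms are smaller than $k$, so~\eqref{eq:face} gives $g_{v_1v_4}(\pm k)\in H_{k-1}$.
Finally, apply~\eqref{eq:face} with $(k_i,k_j)=(1,0)$, $(0,-1)$ and $(1,-1)$, the remaining flux being zero.
This yields
\[
g_{v_1v_4}(1)=g_{v_iv_{i+1}}(1)=g_{v_jv_{j+1}}(-1)^{-1}=g_{v_1v_4}(-1)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $uv$ be the chord given by Lemma~\ref{lem:central}, and let $t=g_{uv}(1)$.
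No inner chord is deeper than $uv$.
By Corollary~\ref{cor:nested}, every inner chord is therefore reducible, and its generators of flux $\pm1$ lie in $\langle t\rangle$.
By Lemmas~\ref{lem:planar}(a) and~\ref{lem:cross}, the same holds for every outer chord.
Thus $H_1=\langle t\rangle$ and $H_k=H_{k-1}$ for all $k\geq2$.
So $G_\D^+=\langle t\rangle$, and $\D$ is regular by Fact~\ref{fact:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The disk has no lobes, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $|\D|=2n$.
For $i\geq1$ we have $2|\D_i|+2<|\D_i|+|\D_0|\leq2n$, so $|\D_i|\leq n-2$.
Let $d$ be a bottleneck of $\D$.
The region $\D_0\smallsetminus d$ is connected: by hypothesis if $d\subset\D_0$, and otherwise because at most one square has been removed from a hamiltonian cycle of $\D_0$.
Hence one of the two lobes of $d$ misses $\D_0$ and, being connected, lies in a single $\D_i$.
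The other lobe then has at least $n$ squares.
It follows that a lobe of size $n-1$ or $n-2$ must be one of the $\D_i$, with $|\D_i|=n-2$.
Two such lobes would leave at most four squares for the nontrivial disk $\D_0$, which is impossible.
Theorem~\ref{thm:main} now applies.
\end{proof}

\end{document}
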